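\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rc}{\mathcal{C}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Ke}{\mathcal{K}}
\newcommand{\Pd}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Removable sets for elliptic equations]{Removable sets for bounded solutions of higher order elliptic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the homogeneous elliptic operators in $\R^N$, with constant complex coefficients and of order less than $N$, whose removable sets for bounded solutions are the null sets of the Riesz capacity. They are those whose energy is coercive on positive measures. For every other operator, some Cantor-type set of zero Riesz capacity is not removable, and removability is not preserved by linear maps. Both cases occur.

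\bigskip
\noindent\textbf{AMS 2020 Mathematics Subject Classification:} 31B15 (primary); 35J30, 35B60, 42B20 (secondary).

\medskip
\noindent\textbf{Keywords:} Removable singularities, Harvey--Polking capacity, Riesz capacity, Cantor set.
\end{abstract}

\maketitle

\section{Introduction}

The description of removable singularities of elliptic equations by means of capacities was developed by Harvey and Polking \cite{HP1,HP2} and by Adams and Polking \cite{AP}, among others. For solutions in $L^p$, $1<p<\infty$, the removable sets depend only on the order of the equation. Bounded solutions are harder, because Calder\'on--Zygmund operators do not preserve $L^\infty$ and so cannot be used to pass from one equation to another. The surveys \cite{V,MPF} describe this subject and its role in uniform approximation.

For operators of second order with complex coefficients in $\R^N$, $N\geq3$, the bounded case was settled only recently. Paramonov and Fedorovskiy \cite{PF} treated the capacities defined by positive measures for a wide class of such operators. Mazalov \cite{Ma} then proved that the capacity governing removability is always comparable to the Newtonian one. The purpose of this article is to decide when the corresponding statement holds in higher order.

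Let $N\geq3$, $1\leq m<N$, and let
\[
L=\sum_{|\alpha|=m}a_\alpha\partial^\alpha,\qquad a_\alpha\in\mathbb{C},
\]
be elliptic, that is, $L(\xi):=\sum a_\alpha\xi^\alpha\neq0$ for $\xi\in\R^N\setminus\{0\}$. The order $m$ is then even. Put $d:=N-m$. The operator has a fundamental solution $\Phi$ which is even, homogeneous of degree $-d$, and real analytic away from the origin.

A compact set $E$ is \emph{removable} if, for every open $D\supset E$, each $u\in L^\infty(D)$ with $Lu=0$ in $D\setminus E$ satisfies $Lu=0$ in $D$. By \cite{HP2}, this happens exactly when the capacity
\[
\gamma_L(E):=\sup\big\{|\langle\nu,1\rangle|:\ \supp\nu\subset E,\ \|\Phi*\nu\|_\infty\leq1\big\}
\]
vanishes. Here $\nu$ ranges over complex distributions. The natural candidate to describe $\gamma_L$ is the Riesz capacity
\[
\Rc(E):=\sup\big\{\mu(E):\ \mu\geq0,\ \supp\mu\subset E,\ |x|^{-d}*\mu\leq1\text{ in }\R^N\big\}.
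\]
Since $|\Phi(x)|\lesssim|x|^{-d}$, one always has $\Rc\lesssim\gamma_L$. The question is whether cancellation in $\Phi$ or in $\nu$ can make $\gamma_L$ much larger.

Denote by $\Pd$ the set of bounded probability densities with compact support. For a bounded function $\nu$ with compact support, write
\[
\En_\Phi(\nu):=\iint\Phi(x-y)\nu(x)\overline{\nu(y)}\dd x\dd y,\qquad
I(\nu):=\iint\frac{\nu(x)\overline{\nu(y)}}{|x-y|^d}\dd x\dd y .
\]
The answer is expressed through the set
\[
W(L):=\overline{\{\En_\Phi(g)/I(g):\ g\in\Pd\}}\subset\mathbb{C},
\]
which turns out to be compact and convex.

\begin{thm*}
The following conditions are equivalent.
\begin{enumerate}
\item[(a)] $0\notin W(L)$.
\item[(b)] There is $C$ such that $C^{-1}\Rc(E)\leq\gamma_L(E)\leq C\,\Rc(E)$ for all compact $E$.
\item[(c)] A compact set $E$ is removable if and only if $\Rc(E)=0$.
\item[(d)] Invertible linear maps send removable sets to removable sets.
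\end{enumerate}
If $0\in W(L)$, there is a totally disconnected compact set $E$ with $\Rc(E)=0$ which is not removable, even for continuous solutions. If $0$ is an interior point of $W(L)$, there is a non-removable compact set of finite $d$-dimensional Hausdorff measure.
\end{thm*}

Thus either the Riesz capacity describes the removable sets, or no bilipschitz invariant condition does. We do not know an algebraic form of (a) valid for all operators, but the condition can be decided in many cases. By a half-plane we mean an open one whose boundary contains $0$.

\begin{cor*}
\begin{enumerate}
\item[(i)] Conditions \textup{(a)--(d)} hold if the values of $L(\xi)$ on $S^{N-1}$ lie in a half-plane, and also if the values of $\Phi$ do. When $N=m+1$, the condition on $\Phi$ is necessary as well.
\item[(ii)] Let $m\geq4$ and $N\geq m+3$. Write $x=(x',x'')\in\R^3\times\R^{N-3}$ and
\[
L_\beta:=(\Delta_{x'}+e^{i\beta}\Delta_{x''})^{m/2},\qquad 0\leq\beta<\pi .
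\]
Then \textup{(a)--(d)} fail for $\beta\geq2\pi/3$, and $0$ is interior to $W(L_\beta)$ for $\beta>2\pi/3$. When $N=m+3$, they hold for every $\beta<2\pi/3$.
\end{enumerate}
\end{cor*}

The first hypothesis in (i) is strong ellipticity. It is satisfied by operators with real coefficients and, by \cite{C}, by all operators of second order, so Mazalov's theorem is a special case. Part (ii) shows that the dividing line lies elsewhere. In $\R^7$, the operator $(\Delta_{x'}+e^{i\beta}\Delta_{x''})^2$ is strongly elliptic exactly for $\beta<\pi/2$, whereas its removable sets are those of $\Delta^2$ exactly for $\beta<2\pi/3$.

Our starting point is the work of Hern\'andez \cite{H} on the fractional Lipschitz caloric capacity of Cantor sets, which builds on \cite{MT,T2}. There the potential of the natural measure is split into martingale differences, one for each generation. If $\theta_j$ is the density of generation $j$, the potential has size $(\sum\theta_j^2)^{1/2}$, while the trivial bound is $\sum\theta_j$. The kernel in \cite{H} is not antisymmetric. What the estimate uses is that the interaction of each piece of the set with itself has mean zero, and this is obtained from the shape of the pieces together with a partial symmetry of the kernel.

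Our kernel is even, so the shape of the pieces must provide all of the cancellation. The condition $0\in W(L)$ says that there are pieces whose mean self-interaction is almost zero. A Cantor construction made of them has a small potential. After a linear change of variables the mean self-interaction reappears, and the potential grows like $\sum\theta_j$.

Section \ref{sec2} collects facts on the two capacities and on $W(L)$. Section \ref{sec3} describes the Cantor construction and its martingale estimate, which we use in Section \ref{sec4} to produce the non-removable sets.

In Section \ref{sec5} we show that coercivity on positive densities extends to complex ones, with an error controlled by the total variation. In Section \ref{sec6} we combine this with a localization argument to bound $\gamma_L$ from above. The plan of localizing to Whitney pieces and applying the desired inequality to each piece is due to Tolsa \cite{T1}, following \cite{MTV}, and ideas of Tolsa are also used in \cite{Ma}. Here it takes a short form which needs no $Tb$ theorem.

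\emph{Notation.} We write $A\lesssim B$ when $A\leq CB$ with $C$ depending only on $N$ and the kernels under consideration, and subscripts indicate any further dependence. The closed $\delta$-neighborhood of $E$ is $E_\delta$. The Fourier transform is $\widehat f(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}\dd x$.

\section{Basic definitions and properties}\label{sec2}

For a finite positive measure $\sigma$ put $U^\sigma:=|x|^{-d}*\sigma$. By Fubini's theorem,
\begin{equation}\label{eq:dual}
U^\sigma\geq\lambda\ \text{ on }E\quad\Longrightarrow\quad\Rc(E)\leq\|\sigma\|/\lambda .
\end{equation}
Weak compactness gives $\Rc(E_\delta)\to\Rc(E)$ as $\delta\to0$. Both $\Rc$ and $\gamma_L$ are translation invariant and homogeneous of degree $d$ under dilations. We need two classical facts about a compact set $E$ with $\Rc(E)>0$.
\begin{enumerate}
\item[(R1)] There is $\sigma\geq0$ with $U^\sigma\geq1$ on $E$ and $\|\sigma\|\lesssim\Rc(E)$.
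\item[(R2)] There is a Schwartz function $u$, equal to $1$ near $E$, with $\int|\xi|^m|\widehat u|^2\dd\xi\lesssim\Rc(E)$.
\end{enumerate}
For (R1), mollify the equilibrium measure of $E_\delta$; see \cite[Chapter II]{La}. Fact (R2) is the equivalence of capacities in \cite{AP}; see \cite[Corollary 3.3.4]{AH}. It is stated there for the Bessel capacity, which is comparable to $\Rc$ on subsets of the unit ball, and the general case follows by dilation. Since $I(\nu)=c\int|\xi|^{-m}|\widehat\nu|^2\dd\xi$, (R2) and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:CS}
\Big|\int\nu\Big|^2\lesssim I(\nu)\,\Rc(\supp\nu),\qquad\nu\in C_c^\infty(\R^N).
\end{equation}

A function $\varphi$ is \emph{admissible} for a ball $B$ of radius $r$ if $\varphi\in C_c^\infty(B)$ and $|\nabla^j\varphi|\leq r^{-j}$ for $0\leq j\leq m$. The next lemma is the usual localization estimate.

\begin{lem}\label{lem:loc}
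Let $\nu$ be a compactly supported distribution with $\|\Phi*\nu\|_\infty\leq1$, and let $\varphi$ be admissible for a ball $B$ of radius $r$. Then
\[
\|\Phi*(\varphi\nu)\|_\infty\lesssim1,\qquad|\langle\nu,\varphi\rangle|\lesssim r^d .
\]
\end{lem}

\begin{proof}
Put $u=\Phi*\nu$. The second estimate follows from $\langle\nu,\varphi\rangle=\int uL\varphi$. By the Leibniz rule,
\[
\varphi\,Lu=L(\varphi u)+\sum_{|\alpha|<m}\partial^\alpha(\varphi_\alpha u),\qquad|\varphi_\alpha|\lesssim r^{|\alpha|-m}\chi_B .
\]
Convolve with $\Phi$ and use $\int_B|\partial^\alpha\Phi(x-y)|\dd y\lesssim r^{m-|\alpha|}$, which holds for $|\alpha|<m$.
\end{proof}

If $T$ is an invertible linear map, $\Phi\circ T$ is the fundamental solution of another elliptic operator $L_T$ of order $m$. From $(\Phi\circ T)*\nu=(\Phi*T_\#\nu)\circ T$ we get
\begin{equation}\label{eq:T}
\gamma_{L_T}(E)=\gamma_L(TE).
\end{equation}

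For $g\in\Pd$, let $\rho_g$ be the image of the probability measure $I(g)^{-1}|x-y|^{-d}g(x)g(y)\dd x\dd y$ under the map $(x,y)\mapsto(x-y)/|x-y|$. It is unchanged when $g$ is translated or dilated. Every kernel $\Psi$ which is continuous away from $0$ and homogeneous of degree $-d$ satisfies
\[
\En_\Psi(g)=I(g)\int\Psi\dd\rho_g .
\]
Let $\mathcal R$ be the weak closure of $\{\rho_g:g\in\Pd\}$. Then $W(L)=\{\int\Phi\dd\rho:\rho\in\mathcal R\}$.

\begin{lem}\label{lem:convex}
The sets $\mathcal R$ and $W(L)$ are compact and convex. For every $d$-dimensional subspace $V$, the uniform probability measure $\rho_V$ on $V\cap S^{N-1}$ belongs to $\mathcal R$.
\end{lem}

\begin{proof}
Compactness is clear. Let $g_1,g_2\in\Pd$ and $0<t<1$. Choose $a_1,a_2>0$ with $a_1+a_2=1$ and $(1-t)a_1^2I(g_1)=t\,a_2^2I(g_2)$, and put $g=a_1g_1+a_2g_2(\cdot-v)$. As $|v|\to\infty$ the mutual energy of the two summands tends to zero, so $\rho_g\to t\rho_{g_1}+(1-t)\rho_{g_2}$. This proves convexity.

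Let $g_\delta$ be the uniform density on the product of the unit ball of $V$ and the ball of radius $\delta$ in $V^\perp$. Then $g_\delta\lesssim\delta^{-m}$, and $I(g_\delta)\to\infty$ as $\delta\to0$ because $\dim V=d$. Pairs in the support with $\dist(x-y,V)\geq\eta|x-y|$ satisfy $|x-y|\leq2\delta/\eta$, so they contribute at most $C\eta^{-m}$ to $I(g_\delta)$. Hence every limit point of $\rho_{g_\delta}$ is supported in $V$. It is also invariant under the orthogonal group of $V$, so it equals $\rho_V$.
\end{proof}

We call $g\in\Pd$ a \emph{block} if it is supported in the closed unit ball.

\begin{lem}\label{lem:T}
If $0\in W(L)$, there is an invertible linear map $T$ such that, for every $\eta>0$, some block $g$ satisfies
\[
|\En_\Phi(g)|<\eta\,|\En_{\Phi\circ T}(g)| .
\]
\end{lem}

\begin{proof}
Take $\rho\in\mathcal R$ with $\int\Phi\dd\rho=0$. It suffices to find $T$ with $\int\Phi\circ T\dd\rho\neq0$, for then any block with $\rho_g$ close enough to $\rho$ works.

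Suppose that there is no such $T$. Replacing $T$ by $TR$ and averaging over rotations $R$, we see that every $\Phi\circ T$ has mean zero on the sphere. Hence $\int\Phi(Tx)e^{-|x|^2}\dd x=0$ for all $T$. Equivalently,
\[
\int\Phi(x)e^{-Ax\cdot x}\dd x=0\qquad\text{for all positive definite }A .
\]
Differentiating at $A=\mathrm{Id}$ shows that the moments of even order of $\Phi e^{-|x|^2}$ vanish. Those of odd order vanish because $\Phi$ is even. The Fourier transform of $\Phi e^{-|x|^2}$ is entire, so $\Phi=0$, a contradiction.
\end{proof}

\section{The upper $L^2$-estimate along a Cantor construction}\label{sec3}

In this section $\Ke$ is a scalar or vector valued kernel, smooth away from $0$ and homogeneous of degree $-d$. Since $d+1<N$, the potential $\Ke*f$ of any $f\in\Pd$ is bounded and Lipschitz.

We first describe the passage from one generation to the next. Fix $f\in\Pd$ and a finite list of pairs $(g,\theta)$, where $g$ is a block and $\theta>0$. Divide $\R^N$ into a grid of half-open cubes $Q$ of side $h$ and centers $c_Q$, and write $f(Q)=\int_Qf$. Declare some of the cubes with $f(Q)>0$ to be \emph{active}, and assign to each of these a pair $(g_Q,\theta_Q)$ from the list. Define $r_Q$ by
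\[
f(Q)=\theta_Q\,r_Q^d,
\]
and set
\begin{equation}\label{eq:step}
f':=\sum_{Q\text{ not active}}f\chi_Q+\sum_{Q\text{ active}}\frac{f(Q)}{r_Q^N}\,g_Q\Big(\frac{\cdot-c_Q}{r_Q}\Big)\in\Pd .
\end{equation}
Thus the mass of each active cube is moved to a small copy of $g_Q$ with $d$-dimensional density $\theta_Q$. For $x\in Q$ put
\[
J(x):=\theta_Q\,(\Ke*g_Q)\Big(\frac{x-c_Q}{r_Q}\Big)\ \text{ if $Q$ is active},\qquad J(x):=0\ \text{ otherwise}.
\]

\begin{lem}\label{lem:step}
There are $h_0,C_0>0$, depending only on $\Ke$, $f$ and the list, such that the following holds for $h\leq h_0$ and every assignment. Each active cube $Q$ contains $B(c_Q,4r_Q)$, and
\[
\|\Ke*f'-\Ke*f-J\|_\infty\leq C_0h .
\]
\end{lem}

\begin{proof}
The first claim follows from $r_Q^d\leq\|f\|_\infty h^N/\theta_Q$ and $d<N$. Let $x$ belong to a cube $Q$, and let $P$ be active.

If the closures of $P$ and $Q$ are disjoint, we use that $(f'-f)\chi_P$ has mean zero and $L^1$ norm at most $2f(P)$. This gives
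\[
|\Ke*((f'-f)\chi_P)(x)|\lesssim h\int_P\frac{f(y)}{|x-y|^{d+1}}\dd y .
\]
These terms add up to $O_f(h)$.

There remain at most $3^N$ cubes $P$. For each of them $|\Ke*(f\chi_P)(x)|\lesssim\|f\|_\infty h^m$. If $P\neq Q$, the same bound holds for $f'\chi_P$, whose support is at distance at least $h/4$ from $x$. If $P=Q$, homogeneity gives $\Ke*(f'\chi_Q)(x)=J(x)$.
\end{proof}

We now repeat \eqref{eq:step} $n$ times, with a fixed finite list of blocks and a single density $\theta$. This produces $f_0=f,f_1,\dots,f_n$, which we call a \emph{run}. Fix a bounded Lipschitz function $w$ and put $V_k:=\Ke*f_k-w$. The assignment at step $k$ may depend on $V_k$, and $J_k$ denotes the corresponding function $J$.

By Lemma \ref{lem:step} we may, and always shall, take the grid of step $k$ so fine that the lemma applies, that the diameter of each cube and the oscillation of $V_k$ on it are at most $n^{-2}$, and that
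\begin{equation}\label{eq:run}
|V_{k+1}(x)-V_k(y)-J_k(x)|\leq n^{-2}\qquad\text{for $x,y$ in the same cube}.
\end{equation}
In particular $\supp f_k\subset(\supp f)_{1/n}$.

It is convenient to follow a random point through the generations. Let $X_0$ have density $f_0$. Given $X_0,\dots,X_k$, let $Q_k$ be the cube of step $k$ containing $X_k$, and let $A_k$ be the event that $Q_k$ is active. On $A_k$, draw $Z$ with density $g_{Q_k}$ and put $X_{k+1}=c_{Q_k}+r_{Q_k}Z$. Off $A_k$, put $X_{k+1}=X_k$. Then $X_k$ has density $f_k$, the point $X_{k+1}$ lies in $Q_k$, and
\begin{equation}\label{eq:drift}
\mathbb E\big[J_k(X_{k+1})\,\big|\,X_0,\dots,X_k\big]=\theta\,\chi_{A_k}\,\En_\Ke(g_{Q_k}).
\end{equation}

The next lemma is our version of the upper $L^2$-estimate in \cite[Section 3]{H}. In that setting the right side of \eqref{eq:drift} is zero.

\begin{lem}\label{lem:mart}
Let $b$ be the largest value of $\|\Ke*g\|_\infty$ over the blocks in the list. There is a martingale $(M_k)_{k\leq n}$ such that
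\[
\Big|V_k(X_k)-V_0(X_0)-\theta\sum_{j<k}\chi_{A_j}\En_\Ke(g_{Q_j})-M_k\Big|\leq\frac1n,
\qquad\mathbb E\max_{k\leq n}|M_k|^2\leq4b^2n\theta^2 .
\]
\end{lem}

\begin{proof}
Put $D_j:=J_j(X_{j+1})-\theta\chi_{A_j}\En_\Ke(g_{Q_j})$ and $M_k:=\sum_{j<k}D_j$. The first estimate follows by adding up \eqref{eq:run} with $x=X_{j+1}$ and $y=X_j$. By \eqref{eq:drift} the $D_j$ are martingale differences, and $\mathbb E|D_j|^2\leq b^2\theta^2$. Orthogonality and Doob's inequality give the second estimate.
\end{proof}

\begin{thm}\label{thm:run}
Let $\Psi$ be smooth away from $0$ and homogeneous of degree $-d$. Let $f\in\Pd$, $0<\eps<1$, $\tau>0$, and let $g$ be a block with $\tau|\En_\Phi(g)|\leq\eps/4$. Then there is $f^*\in\Pd$, supported in $(\supp f)_\eps$, such that
\[
\|\Phi*(f^*-f)\|_\infty\leq2\eps,\qquad
\int|\Psi*f^*-\tau\En_\Psi(g)|\,f^*\leq\|\Psi*f\|_\infty+1 .
\]
\end{thm}

\begin{proof}
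Take $\Ke=(\Phi,\Psi)$ and $w=\Ke*f$, so that $V_0=0$. Let $v_k=\Phi*(f_k-f)$ be the first component of $V_k$. We perform a run with the single block $g$ and $\theta=\tau/n$. At step $k$, a cube of positive mass is active exactly when $|v_k(c_Q)|\leq\eps$. We claim that $f^*=f_n$ works for large $n$.

Apply \eqref{eq:run} with $y=c_Q$. It gives
\[
\|v_{k+1}\|_\infty\leq\max\{\|v_k\|_\infty,\ \eps+b\theta\}+n^{-2}.
\]
Hence $\|v_n\|_\infty\leq\eps+(b\tau+1)/n\leq2\eps$. It also gives the crude bound $\|V_n\|_\infty\leq b\tau+1$.

Let $\mathcal G$ be the event that $\max_k|M_k|\leq\eps/4$. Since $n\theta^2=\tau^2/n$, Lemma \ref{lem:mart} shows that $\mathbb P(\mathcal G)\to1$ as $n\to\infty$. On $\mathcal G$, the same lemma yields
\[
|v_k(c_{Q_k})|\leq|v_k(X_k)|+n^{-2}\leq\tau|\En_\Phi(g)|+\frac\eps4+\frac2n\leq\eps\qquad(k<n).
\]
So almost surely on $\mathcal G$ all the events $A_k$ occur. The second component in Lemma \ref{lem:mart} then gives
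\[
|\Psi*(f_n-f)(X_n)-\tau\En_\Psi(g)|\leq\frac\eps4+\frac1n\leq\frac12 .
\]
Off $\mathcal G$ the left side is at most $2b\tau+1$, which does not depend on $n$. Its expectation is therefore at most $1$ for large $n$. As $X_n$ has density $f_n$, the proof is complete.
\end{proof}

\section{The lower bound for the capacity: small non-removable sets}\label{sec4}

Assume throughout this section that $0\in W(L)$. Fix $T$ as in Lemma \ref{lem:T} and put $\Psi=\Phi\circ T$. Let $g_0$ be the uniform density on the unit ball, and let $b_0:=1+\|\Phi*g_0\|_\infty$.

\begin{lem}\label{lem:stage}
Let $f\in\Pd$ and $0<\eps<1$. There are $f'\in\Pd$ and a finite union $F$ of disjoint closed balls of radii at most $\eps$ such that
\[
\supp f'\subset\operatorname{int}F,\qquad F\subset(\supp f)_{2\eps},\qquad
\|\Phi*(f'-f)\|_\infty\leq3\eps,\qquad\gamma_{L_T}(F)\leq\eps .
\]
\end{lem}

\begin{proof}
Put $\theta_0=\eps/(2b_0)$ and let $S$ be a large number, to be fixed at the end. By Lemma \ref{lem:T} there are a block $g$ and $\tau>0$ such that $\lambda:=\tau\En_\Psi(g)$ has modulus $S$ and $\tau|\En_\Phi(g)|\leq\eps/4$. Let $f^*$ be given by Theorem \ref{thm:run}.

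Mollifying $f^*$, we find a smooth $\widetilde f\in\Pd$ such that $u:=\Psi*\widetilde f$ satisfies $\|u-\Psi*f^*\|_\infty\leq1$. All derivatives of $u$ are bounded, and
\begin{equation}\label{eq:u}
\int|u-\lambda|\,f^*\leq\|\Psi*f\|_\infty+2 .
\end{equation}

Apply \eqref{eq:step} to $f^*$, assigning the pair $(g_0,\theta_0)$ to every cube of positive mass. Call the result $f'$, and put $F=\bigcup_Q\overline B(c_Q,2r_Q)$. For small $h$, Lemma \ref{lem:step} gives all the assertions except the last.

Let $\nu$ be a distribution supported in $F$ with $\|\Psi*\nu\|_\infty\leq1$. Take standard cutoff functions $\varphi_Q\in C_c^\infty(B(c_Q,4r_Q))$ equal to $1$ on $B(c_Q,3r_Q)$. Their supports are disjoint. If $h$ is small enough in terms of $u$, then $(u-\lambda)\varphi_Q$ is an admissible function multiplied by a constant of size $\lesssim|u(c_Q)-\lambda|+1$. We apply Lemma \ref{lem:loc} to $L_T$, and use $r_Q^d=f^*(Q)/\theta_0$ and \eqref{eq:u}. For small $h$ this gives
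\[
|\langle\nu,u-\lambda\rangle|\lesssim\sum_Qr_Q^d\,(|u(c_Q)-\lambda|+1)\leq\frac{\|\Psi*f\|_\infty+4}{\theta_0}.
\]
Since $\Psi$ is even, we also have $|\langle\nu,u\rangle|=|\int(\Psi*\nu)\widetilde f\,|\leq1$. Therefore
\[
S\,|\langle\nu,1\rangle|\leq1+C\theta_0^{-1}(\|\Psi*f\|_\infty+4),
\]
where $C$ depends only on $L_T$. The right side does not involve $S$, so a large $S$ gives $\gamma_{L_T}(F)\leq\eps$.
\end{proof}

\begin{thm}\label{thm:polar}
There are a totally disconnected compact set $E$ and a bounded continuous function $v$ on $\R^N$ such that $Lv$ is a probability measure supported in $E$, while $\gamma_L(TE)=0$ and $\Rc(E)=0$.
\end{thm}

\begin{proof}
Start with $f^{0}=g_0$. Let $(f^{j},F_j)$ be obtained from $f^{j-1}$ by Lemma \ref{lem:stage}, with a parameter $\eps_j\leq2^{-j}$. For $j\geq2$, take $\eps_j$ so small that $(\supp f^{j-1})_{2\eps_j}\subset F_{j-1}$. Then the sets $F_j$ decrease to a totally disconnected compact set $E$.

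The potentials $\Phi*f^{j}$ converge uniformly to a bounded continuous function $v$. Hence $f^{j}\to Lv$ as distributions, and $Lv$ is a probability measure supported in $E$. By \eqref{eq:T}, $\gamma_L(TE)\leq\gamma_{L_T}(F_j)\leq\eps_j$ for every $j$. Finally, $\Rc(E)\lesssim_T\Rc(TE)\lesssim\gamma_L(TE)=0$.
\end{proof}

When $0$ is interior to $W(L)$, the mean \eqref{eq:drift} can be pointed in any direction. We use this to return the potential to a fixed disc each time the density has been raised to $1$.

\begin{thm}\label{thm:finite}
If $0$ is an interior point of $W(L)$, there is a compact set $E$ with $\mathcal H^d(E)<\infty$ and $\gamma_L(E)>0$.
\end{thm}

\begin{proof}
By compactness of the unit circle, there are blocks $g_1,\dots,g_p$ and $c>0$ such that every $z\in\mathbb C$ satisfies
\begin{equation}\label{eq:steer}
\re\big(\overline z\,\En_\Phi(g_i)\big)\leq-c|z|\qquad\text{for some }i .
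\end{equation}
Let $f\in\Pd$, $B\geq\max\{\|\Phi*f\|_\infty,\,2+b_0\}$ and $0<\eps<1$. Fix an integer $q\geq1$ with $2B^{2q}(B+\eps/2)^{-2q}\leq\eps/2$.

Perform a run with $\Ke=\Phi$, $w=0$ and $\theta=n^{-2/3}$, where $n$ is large. At step $k$, a cube of positive mass is active when $z=V_k(c_Q)$ satisfies $|z|\leq B+\eps$, and it then receives a block given by \eqref{eq:steer}. As in Theorem \ref{thm:run}, we have $\|V_k\|_\infty\leq B+2\eps$ for all $k\leq n$.

Put $Y_k=V_k(X_k)$. Taylor's formula for $|z|^{2q}$, together with \eqref{eq:run}, \eqref{eq:drift} and \eqref{eq:steer}, gives
\[
\mathbb E|Y_{k+1}|^{2q}\leq\mathbb E|Y_k|^{2q}-2qc\,\theta\,\mathbb E\big[|Y_k|^{2q-1}\chi_{A_k}\big]+C\theta^2,
\]
with $C$ independent of $n$ and $k$. Since $n\theta^2\to0$, for large $n$ we obtain
\[
\mathbb E|Y_k|^{2q}+2qc\,\theta\sum_{j<k}\mathbb P(A_j,\ |Y_j|>1)\leq2B^{2q}\qquad(k\leq n).
\]
Off $A_k$ we have $|Y_k|\geq B+\eps/2$ almost surely, so $\mathbb P(A_k^c)\leq\eps/2$. Since $n\theta\to\infty$, some $k<n$ also has $\mathbb P(A_k,\,|Y_k|>1)\leq\eps/2$. For this $k$,
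\[
\int_{\{|V_k|>1\}}f_k\leq\eps .
\]

Now apply \eqref{eq:step} to $f_k$, with the block $g_0$ in every cube of positive mass. Take $\theta_Q=1$ if $|V_k(c_Q)|\leq2$, and $\theta_Q=\eps$ otherwise. On a fine grid, the cubes of the second kind lie in $\{|V_k|>1\}$. Thus the resulting density $f'$ satisfies
\[
\sum_Qr_Q^d\leq2,\qquad\|\Phi*f'\|_\infty\leq B+(3+b_0)\eps .
\]
Moreover, $F=\bigcup_Q\overline B(c_Q,2r_Q)$ is a neighborhood of $\supp f'$, it lies in $(\supp f)_{2\eps}$, and its balls have radii at most $\eps$.

Iterate this with summable parameters $\eps_j$, chosen as in Theorem \ref{thm:polar}. The sets $F_j$ decrease to a compact set $E$ with $\mathcal H^d(E)<\infty$. The potentials stay uniformly bounded, so any weak limit $\mu$ of the densities is a probability measure on $E$ with $\Phi*\mu\in L^\infty$.
\end{proof}

\section{The lower estimate for the energy}\label{sec5}

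We now assume that $0\notin W(L)$. This set is compact and convex. After multiplying $L$ by a unimodular constant, there is therefore $\kappa>0$ such that $\re\En_\Phi(g)\geq2\kappa I(g)$ for all $g\in\Pd$.

Call a real even kernel \emph{copositive} if its quadratic form is nonnegative on nonnegative functions in $L^1\cap L^\infty$. By dominated convergence, the kernel
\[
H(x):=\re\Phi(x)-2\kappa|x|^{-d}
\]
is copositive. We shall approximate it by a superposition of copositive kernels, each living at a single scale. At most scales a complex function has a nearly constant phase locally, and there it behaves like a positive one.

Let $G_t(x)=t^{-N}e^{-\pi|x|^2/t^2}$, so that $G_s*G_t=G_{\sqrt{s^2+t^2}}$. For $R\geq2$ and $\nu\in C_c^\infty(\R^N)$, define
\[
H_t:=G_t*\big(H\,e^{-\pi|\cdot|^2/(Rt)^2}\big),\qquad B_t(\nu):=\En_{H_t}(G_t*\nu)\in\R .
\]

\begin{lem}\label{lem:fourier}
We have
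\[
\Big|\int_0^\infty B_t(\nu)\frac{\dd t}t-\En_H(\nu)\log R\,\Big|\lesssim I(\nu),
\]
with a constant independent of $R$. The integral converges absolutely.
\end{lem}

\begin{proof}
The function $p=\widehat H$ is locally integrable, smooth away from $0$, and homogeneous of degree $-m$. Hence $p_1:=p*G_1$ is bounded, and $|p_1(\xi)-p(\xi)|\lesssim|\xi|^{-m-1}$ for $|\xi|\geq1$. By Plancherel's theorem,
\[
B_t(\nu)=\int|\widehat\nu(\xi)|^2\,e^{-3\pi t^2|\xi|^2}(Rt)^mp_1(Rt\xi)\dd\xi .
\]
Put $\omega=\xi/|\xi|$ and $s=Rt|\xi|$. The integral of the multiplier with respect to $\dd t/t$ equals
\[
|\xi|^{-m}\int_0^\infty e^{-3\pi s^2/R^2}s^mp_1(s\omega)\frac{\dd s}s=p(\xi)\log R+O(|\xi|^{-m}),
\]
because $s^mp_1(s\omega)$ is $O(s^m)$ for $s\leq1$ and $p(\omega)+O(1/s)$ for $s\geq1$. With absolute values inside, the same integral is $O(|\xi|^{-m}\log R)$. Since $I(\nu)<\infty$, Fubini's theorem applies and gives the result.
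\end{proof}

\begin{lem}\label{lem:phase}
If $\|\Phi*\nu\|_\infty\leq1$, then
\[
\int_0^\infty B_t(\nu)\frac{\dd t}t\geq-C_R\|\nu\|_1 .
\]
\end{lem}

\begin{proof}
The identity
\[
e^{-\pi|x-y|^2/s^2}=s^N\int G_{s/\sqrt2}(x-z)\,G_{s/\sqrt2}(y-z)\dd z
\]
shows that multiplication by a Gaussian preserves copositivity. So does convolution with $G_t$, which amounts to replacing the test function $g$ by $G_{t/\sqrt2}*g$. Hence $H_t$ is copositive.

Next, $|H|e^{-\pi|x|^2/R^2}\lesssim|x|^{-d}\chi_{\{|x|\leq1\}}+R^NG_R$. Convolving with $G_1$ gives $|H_1|\lesssim_RG_{\sqrt2R}$, and by scaling
\[
|H_t|\lesssim_Rt^m\,G_{\sqrt2Rt}.
\]

Put $f=G_t*\nu=(LG_t)*(\Phi*\nu)$, so that $\|f\|_\infty\lesssim t^{-m}$. Since $\En_{H_t}(|f|)\geq0$,
\begin{align*}
-B_t(\nu)&\leq\iint|H_t(x-y)|\Big(|f(x)||f(y)|-\re f(x)\overline{f(y)}\Big)\dd x\dd y\\
&\lesssim_Rt^m\Big(\big\|G_{Rt}*|f|\big\|_2^2-\|G_{Rt}*f\|_2^2\Big)\\
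&\leq2t^m\|f\|_\infty\int\big(G_{Rt}*|f|-|G_{Rt}*f|\big)\\
&\lesssim\|f\|_1-\|G_{Rt}*f\|_1 .
\end{align*}
The last expression is $a(t)-a(R't)$, where $a(t):=\|G_t*\nu\|_1$ and $R'=\sqrt{1+R^2}$. The function $a$ is nonincreasing and takes values in $[0,\|\nu\|_1]$. Therefore
\[
\int_0^\infty\big(a(t)-a(R't)\big)\frac{\dd t}t\leq\|\nu\|_1\log R' .\qedhere
\]
\end{proof}

\begin{thm}\label{thm:garding}
If $0\notin W(L)$, every complex $\nu\in C_c^\infty(\R^N)$ satisfies
\[
I(\nu)\lesssim\|\Phi*\nu\|_\infty\|\nu\|_1 .
\]
\end{thm}

\begin{proof}
We may assume that $\|\Phi*\nu\|_\infty=1$. As $\Phi$ is even,
\[
\En_H(\nu)=\re\En_\Phi(\nu)-2\kappa I(\nu)\leq\|\nu\|_1-2\kappa I(\nu).
\]
Lemmas \ref{lem:fourier} and \ref{lem:phase} then give
\[
(2\kappa\log R-C)\,I(\nu)\leq(C_R+\log R)\|\nu\|_1,
\]
with $C$ independent of $R$. It remains to fix $R$ large enough.
\end{proof}

\section{The upper bound for the capacity}\label{sec6}

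To apply Theorem \ref{thm:garding} we need to control $\|\nu\|_1$. For $M\geq1$, let $\mathcal A_M$ be the set of nonzero functions $\nu\in C_c^\infty(B(0,1))$ with $\|\Phi*\nu\|_\infty\leq1$ and $\|\nu\|_\infty\leq M$. Put
\[
\Lambda_M:=\sup_{\nu\in\mathcal A_M}\frac{|\int\nu|}{\Rc(\supp\nu)}.
\]
Lebesgue measure on a compact set $E\subset B(0,1)$ has bounded Riesz potential, so $|E|\lesssim\Rc(E)$. Hence $\Lambda_M\lesssim M$, and in particular $\Lambda_M$ is finite.

\begin{lem}\label{lem:whitney}
Let $\nu\in\mathcal A_M$ and $E=\supp\nu$. There is $\widetilde\nu\in C_c^\infty(\R^N)$ with
\[
\int\widetilde\nu=\int\nu,\qquad\|\Phi*\widetilde\nu\|_\infty\lesssim1,\qquad
\|\widetilde\nu\|_1\lesssim\Lambda_M\Rc(E),\qquad\Rc(\supp\widetilde\nu)\lesssim\Rc(E).
\]
The constants do not depend on $M$.
\end{lem}

\begin{proof}
Take $\sigma$ as in (R1), and put $\lambda=12^{-d}/2$ and $\Omega=\{U^\sigma>\lambda\}$. This is an open set containing $E$. It is not all of $\R^N$, since the averages of $U^\sigma$ over large balls tend to zero.

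A Whitney covering provides finitely many balls $B_i=B(x_i,r_i)$, with $x_i\in E$ and $r_i=\dist(x_i,\Omega^c)/10$, such that the balls $2B_i$ have bounded overlap. It also provides functions $\varphi_i$, which are bounded multiples of admissible functions for $B_i$, with $\sum\varphi_i=1$ on $E$.

Choose $z_i\notin\Omega$ with $|z_i-x_i|=10r_i$. If $x\in\overline{B_i}$ and $y\notin2B_i$, then $|z_i-y|\leq12|x-y|$. So the part of $\sigma$ outside $2B_i$ has potential at most $12^d\lambda=1/2$ on $\overline{B_i}$. The part inside $2B_i$ thus has potential at least $1/2$ on $E\cap\overline{B_i}$, and \eqref{eq:dual} gives
\[
\Rc(E\cap\overline{B_i})\leq2\sigma(2B_i).
\]
If $\psi$ is admissible for $B_i$, Lemma \ref{lem:loc} shows that $c\,\psi\nu\in\mathcal A_M\cup\{0\}$ for a fixed $c>0$. Using also the second estimate of that lemma, we obtain
\begin{equation}\label{eq:wi}
\Big|\int\psi\nu\Big|\lesssim w_i:=\min\{r_i^d,\ \Lambda_M\,\sigma(2B_i)\}.
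\end{equation}

We smooth each $\varphi_i\nu$ with a mollifier that does not change its potential outside $2B_i$. Let $\zeta\in C_c^\infty(B(0,1))$ be equal to $1$ near $0$, and set
\[
\phi:=L\big((1-\zeta)\Phi\big)=\delta_0-L(\zeta\Phi).
\]
Then $\phi\in C_c^\infty(B(0,1))$ and $\int\phi=1$. The dilates $\phi_r=r^{-N}\phi(\cdot/r)$ satisfy
\begin{equation}\label{eq:repr}
\Phi*\phi_r=\big(1-\zeta(\cdot/r)\big)\Phi .
\end{equation}

Put $\widetilde\nu_i=\phi_{r_i}*(\varphi_i\nu)$ and $\widetilde\nu=\sum_i\widetilde\nu_i$. Clearly $\int\widetilde\nu=\int\nu$. Each $\widetilde\nu_i$ is supported in $2B_i\subset\Omega$, so \eqref{eq:dual} gives $\Rc(\supp\widetilde\nu)\leq\|\sigma\|/\lambda\lesssim\Rc(E)$.

For fixed $x$, the function $r_i^N\phi_{r_i}(x-\cdot)\varphi_i$ is a bounded multiple of an admissible function for $B_i$. By \eqref{eq:wi}, $|\widetilde\nu_i|\lesssim w_ir_i^{-N}\chi_{2B_i}$. It follows that
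\[
\|\widetilde\nu\|_1\lesssim\Lambda_M\sum_i\sigma(2B_i)\lesssim\Lambda_M\Rc(E),\qquad
\|\Phi*\widetilde\nu_i\|_\infty\lesssim w_ir_i^{-d}\leq1 .
\]
By the last bound and Lemma \ref{lem:loc}, the functions $\Phi*(\varphi_i\nu-\widetilde\nu_i)$ are uniformly bounded. By \eqref{eq:repr} they vanish outside $2B_i$. Bounded overlap now yields $\|\Phi*(\nu-\widetilde\nu)\|_\infty\lesssim1$.
\end{proof}

\begin{thm}\label{thm:upper}
If $0\notin W(L)$, then $\gamma_L(E)\lesssim\Rc(E)$ for every compact set $E$.
\end{thm}

\begin{proof}
Let $\nu\in\mathcal A_M$, and let $\widetilde\nu$ be given by Lemma \ref{lem:whitney}. By \eqref{eq:CS} and Theorem \ref{thm:garding},
\[
\Big|\int\nu\Big|^2\lesssim I(\widetilde\nu)\,\Rc(\supp\widetilde\nu)\lesssim\|\widetilde\nu\|_1\,\Rc(\supp\nu)\lesssim\Lambda_M\,\Rc(\supp\nu)^2 .
\]
Thus $\Lambda_M^2\lesssim\Lambda_M$. Since $\Lambda_M$ is finite, it is bounded independently of $M$.

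After a dilation we may assume that $E\subset B(0,1/2)$. Let $\nu$ be a distribution supported in $E$ with $\|\Phi*\nu\|_\infty\leq1$ and $\langle\nu,1\rangle\neq0$. Its convolution with a smooth probability density supported in $B(0,\delta)$, $\delta<1/2$, belongs to some $\mathcal A_M$. Hence $|\langle\nu,1\rangle|\lesssim\Rc(E_\delta)$, and we let $\delta\to0$.
\end{proof}

We can now prove the results stated in the introduction.

\begin{proof}[Proof of the Theorem]
Theorem \ref{thm:upper} and the bound $\Rc\lesssim\gamma_L$ show that (a) implies (b). Condition (b) implies (c), because the removable sets are the null sets of $\gamma_L$. Condition (c) implies (d), because invertible linear maps preserve the null sets of $\Rc$.

If (a) fails, Theorem \ref{thm:polar} gives a removable set $TE$ whose image under $T^{-1}$ is not removable. So (d) implies (a). The last two assertions are Theorems \ref{thm:polar} and \ref{thm:finite}.
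\end{proof}

\begin{proof}[Proof of the Corollary]
(i) The set $W(L)$ lies in the convex hull of $\Phi(S^{N-1})$. By Plancherel's theorem, it also lies in a fixed nonzero multiple of the convex hull of $\{1/L(\xi):\xi\in S^{N-1}\}$. Under either hypothesis, one of these hulls misses $0$. If $d=1$, then $\int\Phi\dd\rho_V=\Phi(\omega)$ for $V=\R\omega$ and $|\omega|=1$. By Lemma \ref{lem:convex}, $W(L)$ then equals the first hull, which proves necessity.

(ii) For $z>0$, a change of variables shows that the fundamental solution of $(\Delta_{x'}+z\Delta_{x''})^{m/2}$ is $c_{N,m}\,z^{-(N-3)/2}\Phi_z$, where $c_{N,m}\neq0$ and
\[
\Phi_z(x):=\big(|x'|^2+z^{-1}|x''|^2\big)^{-d/2}.
\]
By analytic continuation, with principal branches, this remains true for $z\in\mathbb C\setminus(-\infty,0]$.

We have $3\leq d\leq N-3$. So for $j=0,1,2,3$ there is a subspace $V_j$ spanned by $j$ of the $x'$-axes and $d-j$ of the $x''$-axes. We claim that
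\[
\int\Phi_z\dd\rho_{V_j}=z^{(d-j)/2}.
\]
For $z>0$, both sides equal the volume of the ellipsoid $\{x\in V_j:|x'|^2+|x''|^2/z\leq1\}$ divided by the volume of the unit ball of $V_j$. The general case follows by analytic continuation.

Take $z=e^{i\beta}$. By Lemma \ref{lem:convex}, a nonzero multiple of $W(L_\beta)$ contains the convex hull of
\[
1,\quad e^{i\beta/2},\quad e^{i\beta},\quad e^{3i\beta/2}.
\]
These points divide the unit circle into three arcs of length $\beta/2$ and one of length $2\pi-3\beta/2$. Hence the hull contains $0$ when $\beta\geq2\pi/3$, and contains it in its interior when $\beta>2\pi/3$.

Finally, let $d=3$ and $\beta<2\pi/3$. The argument of $\Phi_z$ stays in $[0,3\beta/2]$, an interval of length less than $\pi$, so part (i) applies.
\end{proof}

\end{document}
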